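\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{X}{X}[section]
\newtheorem{lemma}[X]{Lemma}
\newtheorem{hypothesis}[X]{Hypothesis}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{theorem}[X]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[X]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}

\title[Vanishing of ray class $L$-functions]{On the vanishing of ray class $L$-functions at the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a number field of degree $24$ and an infinite sequence of conductors $\fq$ such that there are $\gg N\fq^{1/8}$ primitive ray class characters modulo $\fq$, and $L(\frac12,\chi)=0$ for every one of them. Thus the non-vanishing of a positive proportion of the Dirichlet $L$-functions to a given modulus does not extend to all number fields. We deduce that over this field, Montgomery's Conjecture on primes in arithmetic progressions fails in every range $N\fq\leq x^{\eta}$. Both results are unconditional.
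\end{abstract}

\maketitle

\section{Introduction and statement of results}

A conjecture going back to Chowla \cite{Ch} predicts that $L(\frac12,\chi)\neq0$ for every Dirichlet character $\chi$. Iwaniec and Sarnak \cite{IS} proved this for at least $\frac13-o(1)$ of the primitive characters to any large modulus $q$. The proportion has since been raised to $\frac38$ by Durkan and Pearce-Crump \cite{DP}, to $\frac5{13}$ for prime $q$ by Khan, Mili\'cevi\'c and Ngo \cite{KMN}, and to $50.07\%$ on average over $q$ by Pratt \cite{Pr}. Under GRH, Murty \cite{Mu} obtained $\frac12$ for a single modulus, and Drappeau, Pratt and Radziwi{\l}{\l} \cite{DPR} obtained $51.1\%$ on average.

Larger proportions are tied to the distribution of primes. Fiorilli \cite{Fi} observed that Montgomery's Conjecture on primes in progressions presupposes the scarcity of central zeros, and he formulated a version from which the real zeros are removed. From this version and GRH he deduced that at most $O_\epsilon(Q^{\frac32+\epsilon})$ of the $L$-functions of modulus $q\leq Q$ vanish at $\frac12$. Kandhil, Languasco and Moree \cite{KLM} obtained the corresponding bound for each modulus from GRH and a pair correlation conjecture.

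It is natural to ask whether these statements are general properties of abelian $L$-functions. Over a number field $K$, Dirichlet characters are replaced by the characters of the ray class group modulo an ideal $\fq$. Ye and Zhuang \cite{YZ} recently proved the theorem of Iwaniec and Sarnak over every imaginary quadratic field. They suggested that it should hold over all number fields, noted that the units can make the ray class group small, and asked which restrictions on $K$ and $\fq$ guarantee a positive proportion of non-vanishing.

We will show that the proportion can be zero, even when the number of primitive characters is a power of the conductor. Let $\zeta$ be a primitive seventh root of unity, put $t:=\zeta+\zeta^{-1}$ and $w:=1+t^{-1}$, and let $y$ and $z$ satisfy
\begin{equation}\label{equation generators}
y^2-y=t,\qquad z^2-(y+w)z+wy^2=0.
\end{equation}
The field $K:=\Q(\zeta,y,z)$ is totally complex of degree $24$. For $n\geq0$ we consider its ideals
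$$\fq_n:=(1-\zeta)\cdot(13,\,y-5)\cdot(251,\,y-139,\,z+14)\cdot(2y-1)^{2n+1},$$
which have norm $N\fq_n=7^4\cdot13^4\cdot251^2\cdot29^{8n+4}$.

\begin{theorem}\label{theorem vanishing}
For every $n\geq0$ there are at least $\phi(29^n)\gg N\fq_n^{1/8}$ primitive ray class characters of $K$ modulo $\fq_n$, and each of them satisfies
$$L(\tfrac12,\chi)=0.$$
Moreover, $L(\frac12,\chi)=0$ for at least one quarter of all the ray class characters modulo $\fq_n$.
\end{theorem}

\begin{remark}
These zeros are forced by root numbers, and that mechanism is classical. Central zeros of Artin $L$-functions were found by Armitage \cite{Ar} and Serre, and Fr\"ohlich \cite{Fr} produced infinitely many in quaternion fields. Bailleul \cite{Ba} studied their effect on Chebyshev's bias. Root numbers equal to $-1$ also persist along anticyclotomic towers, as in the work of Greenberg \cite{Gr} and Rohrlich \cite{Ro} on characters of infinite order. In those examples one selects self-dual $L$-functions in advance. In Theorem \ref{theorem vanishing} only the conductor is prescribed, and it forces both the self-duality and the sign.
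\end{remark}

We now turn to primes. Let $h(\fq)$ be the order of the ray class group modulo $\fq$, and for a class $C$ define
$$E(x;\fq,C):=\sum_{\substack{N\fn\leq x\\ \fn\in C}}\Lambda(\fn)-\frac1{h(\fq)}\sum_{\substack{N\fn\leq x\\(\fn,\fq)=1}}\Lambda(\fn).$$
Up to logarithms, GRH bounds this quantity by $x^{\frac12}$. Square-root cancellation among the $h(\fq)$ characters would give the following analogue of Montgomery's Conjecture, in the form proposed over $\Q$ by Friedlander and Granville \cite{FG}. It depends on a parameter $0<\eta<1$.

\begin{hypothesis}[Montgomery's Conjecture over $K$]\label{hypothesis montgomery}
Fix $\epsilon>0$. For $N\fq\leq x^{\eta}$ and every class $C$ we have
$$E(x;\fq,C)\ll_{\epsilon}\frac{x^{\frac12+\epsilon}}{h(\fq)^{\frac12}}.$$
\end{hypothesis}

For our field, no saving over $x^{\frac12}$ is possible.

\begin{theorem}\label{theorem montgomery}
For every $A\geq1$ there exists $B>A$ with the following property. For infinitely many $n$ there are a class $C$ and a number $x$ with $N\fq_n^{A}\leq x\leq N\fq_n^{B}$ such that
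$$|E(x;\fq_n,C)|\geq\tfrac13x^{\frac12}.$$
In particular Hypothesis \ref{hypothesis montgomery} is false for every $\eta>0$, and it remains false if $h(\fq)^{\frac12}$ is replaced by any positive power of $h(\fq)$.
\end{theorem}

\begin{remark}
We prove no new non-vanishing result over $\Q$, where the problem treated conditionally in \cite{Fi} remains open. Our theorems show that a solution for individual moduli cannot apply to all number fields, even under GRH. They also show that a correction such as Fiorilli's, which is expected to change nothing over $\Q$, is necessary in general. We do not disprove his modified conjecture.
\end{remark}

The field $K$ has two subfields which play opposite roles. The first is $\Q(\zeta)$, whose anticyclotomic characters make the ray class groups of $K$ large. The second is $F:=\Q(y,z)$, of index $2$ in $K$, whose ray class groups at the same primes have order $4$ (Section \ref{section subfield}). A primitive character modulo $\fq_n$ then has only one possible restriction to $F$, and this restriction makes it symplectic. The prime above $251$ fixes the sign (Section \ref{section root numbers}), and the prime above $13$ removes an obstruction to the existence of primitive characters (Section \ref{section existence}). Theorem \ref{theorem montgomery} is proved in Section \ref{section primes}.

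\section{The ray class characters of a subfield}\label{section subfield}

We regard ray class characters of a number field $L$ as characters of finite order of the idele class group $C_L$. Restricting a character to a subfield means restricting it to the idele class group of that subfield. The function $L(s,\chi)$ is always attached to the primitive character inducing $\chi$.

Consider the tower
$$k:=\Q(t)\ \subset\ M:=k(y)\ \subset\ F:=M(z)\ \subset\ K=F(\sqrt{-7}).$$
The cubic field $k$ has discriminant $49$, and
$$t^3+t^2-2t-1=0,\qquad w=t^2+t-1,\qquad w^2=t+2.$$
The elements $t$ and $t+1$ are units. So are $y$, $z$ and $z-y$, since
\begin{equation}\label{equation norms}
N_{M/k}(y)=-t,\qquad N_{F/M}(z)=wy^2,\qquad N_{F/M}(z-y)=wt=t+1.
\end{equation}
The two equations in \eqref{equation generators} have discriminants $1+4t$ and $\Delta:=y(1-2wy)$.

\begin{lemma}\label{lemma fields}
The extensions $M/k$ and $F/M$ are quadratic. Their discriminants are prime ideals of norms $29$ and $181$, and $\OO_F=\Z[y,z]$. The field $M$ has two real places, at which $\Delta$ is negative and $y$ takes opposite signs. Both $M$ and $F$ have class number one.
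\end{lemma}

\begin{proof}
The element $1+4t$ has norm $29$, and $N_{M/k}(1-2wy)=3-10t-6t^2$ has norm $-181$. This gives the first two assertions. The only conjugate of $t$ with $1+4t>0$ is $t\approx1.247$. Above it we have $y\approx1.724$, $\Delta\approx-8.98$ and $y\approx-0.724$, $\Delta\approx-2.61$.

Hence $F$ is totally complex of degree $12$, with root discriminant $(7^8\cdot29^2\cdot181)^{\frac1{12}}<9.9$. By the unconditional Odlyzko bounds as tabulated in \cite{Di}, a totally complex field of degree at least $24$ has root discriminant greater than $10.6$. So $F$ is its own Hilbert class field. Since $F/M$ is ramified, the class number of $M$ divides that of $F$.
\end{proof}

We will use the following primes of $M$:
$$\fr_1:=(y-2),\qquad\fr_2:=(y+1),\qquad\fp:=(2y-1),\qquad\fa:=(13,y-5).$$
They have norms $7$, $7$, $29$, $13$, and $\Delta$ reduces to $4$, $3$, $2$, $11$ respectively. Thus $\fr_1$ splits in $F$ as $\fr_+\fr_-$, where $z\equiv\pm1\bmod\fr_\pm$. The other three are inert, and we keep their names in $F$. Note that $7\OO_F=(\fr_+\fr_-\fr_2)^3$. Finally, $\fb:=(251,y-139,z+14)$ is a prime of $F$ of norm $251$. In this notation
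$$\fq_n=(1-\zeta)\,\fa\,\fb\,\fp^{2n+1}\OO_K.$$

The upper half of the following table lists residues, and the lower half lists quadratic residue symbols in the residue fields of $F$. At the three inert primes these are computed from the norms \eqref{equation norms}.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
 &\fr_+&\fr_-&\fr_2&\fp&\fa&\fb\\ \hline
\text{residue field}&\F_7&\F_7&\F_{7^2}&\F_{29^2}&\F_{13^2}&\F_{251}\\
t&2&2&2&7&7&106\\
w&5&5&5&-3&3&46\\
y&2&2&-1&15&5&139\\ \hline
-1&-&-&+&+&+&-\\
t&+&+&+&+&+&+\\
t+1&-&-&+&+&+&-\\
y&+&+&+&+&+&-\\
z&+&-&-&-&+&+\\
z-y&-&+&-&-&-&-
\end{array}
\end{equation}

\begin{lemma}\label{lemma units}
The six units in \eqref{table} form a basis of $\OO_F^\times/\OO_F^{\times2}$, and the first four form a basis of $\OO_M^\times/\OO_M^{\times2}$. The common kernel of the six symbols on $\OO_F^\times/\OO_F^{\times2}$ is generated by $t$ and $-(t+1)$.
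\end{lemma}

\begin{proof}
By Dirichlet's theorem the two spaces have dimensions $6$ and $4$. The rows of $-1$, $y$, $z$ and $z-y$ are independent, so it suffices to show that none of $t$, $-(t+1)$ and $-t(t+1)$ is a square in $F$. None of them is totally positive in $k$. A unit which is not a square in $k$ cannot become one in $M$ or in $F$, because $M/k$ and $F/M$ are each ramified at an odd prime.
\end{proof}

Since $M$ has class number one, a collection of quadratic characters of its local unit groups and its real places, almost all trivial, defines a character of $C_M$ provided that the product is trivial on $\OO_M^\times$. We take the Legendre symbols at $\fr_2$ and $\fp$, and the sign at the real place where $y>0$. On $-1$, $t$, $t+1$ and $y$ these take the values $(-,+,-)$, $(+,+,+)$, $(-,-,+)$ and $(-,-,+)$. They therefore define a quadratic character $\vartheta$ of $C_M$. On the generator $y-2$ of $\fr_1$ they take the values $(+,+,-)$, whence
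\begin{equation}\label{equation theta}
\vartheta(\fr_1)=-1.
\end{equation}
We write $\vartheta_F:=\vartheta\circ N_{F/M}$ and $\vartheta_K:=\vartheta\circ N_{K/M}$. We also let $\omega$ be the quadratic character of $C_F$ attached to $K/F$. The conductors of $\vartheta_F$ and $\omega$ are $\fr_2\fp$ and $\fr_+\fr_-\fr_2$.

\begin{proposition}\label{proposition four characters}
For every $j\geq1$, the ray class characters of $F$ modulo $\fr_+\fr_-\fr_2\fa\fb\fp^j$ are $1$, $\omega$, $\vartheta_F$ and $\omega\vartheta_F$. Among them, only $\omega$ is ramified at all three primes above $7$.
\end{proposition}

\begin{proof}
As $F$ is totally complex of class number one, these are the characters of
\begin{equation}\label{equation G}
G:=(\OO_F/\fr_+\fr_-\fr_2\fa\fb\fp^j)^\times
\end{equation}
which are trivial on $\OO_F^\times$. We check in Appendix \ref{appendix} that none has odd prime order. The matrix of symbols in \eqref{table} has rank $4$, so exactly four have order dividing $2$, and they are the ones listed.

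Suppose that $\xi$ has order $4$. Since $\F_7^\times$ has no character of order $4$, the character $\xi^2$ is unramified at $\fr_\pm$, and hence equals $\vartheta_F$. Thus $\xi$ has order $4$ at $\fr_2$ and $\fp$, and order at most $2$ at the other primes. We evaluate it at the unit $-(t+1)$. The components at $\fr_\pm$, $\fa$ and $\fb$ equal $1$ by \eqref{table}. So does the component at $\fr_2$, where the residue $4$ has odd order. The residue at $\fp$ is $-8$, and $(-8)^{(29^2-1)/4}\equiv-1\bmod29$. Therefore $\xi(-(t+1))=-1$, a contradiction.
\end{proof}

\section{An application of the functional equation}\label{section root numbers}

Fix $n$, and let $\tau$ be the nontrivial automorphism of $K/F$. The primes $\fr_\pm$ and $\fr_2$ ramify in $K$, the primes $\fp$ and $\fa$ split, and $\fb$ is inert. The element
$$\pi:=\zeta^3-\zeta^4$$
is a uniformizer at each prime of $K$ above $7$, and satisfies $\pi^\tau=-\pi$ and $\pi^2=t-2$. The restriction to $F$ of a character modulo $\fq_n$ is one of the four characters in Proposition \ref{proposition four characters}. We let $X_n$ be the group of characters modulo $\fq_n$ whose restriction is trivial.

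\begin{lemma}\label{lemma ring class}
The Sylow $2$-subgroup of $X_n$ is contained in $\{1,\vartheta_K\}$.
\end{lemma}

\begin{proof}
Every $\lambda\in X_n$ satisfies $\lambda^\tau=\lambda^{-1}$. If $\lambda$ has order $2$, then it is invariant under $\tau$, so $\lambda=\xi\circ N_{K/F}$ for some character $\xi$ of $C_F$. Restricting to $F$ gives $\xi^2=1$. The character $\xi$ is unramified outside the six primes in \eqref{table}, and it is tamely ramified at these since they are odd. Proposition \ref{proposition four characters} shows that $\lambda=\vartheta_K$.

If $\lambda\in X_n$ had order $4$, then we would have $\lambda^2=\vartheta_K$. We evaluate the local components above $\fr_+$ at $\pi$. The left side is $1$ because $\pi^2\in F$, and the right side is $-1$ by \eqref{equation theta}.
\end{proof}

We recall some standard facts on root numbers from \cite{Ta}. The global root number is invariant under induction and is a product of local factors. For a two-dimensional local representation $\rho_v$ of trivial determinant, the factor $W(\rho_v)$ equals $\pm1$ and does not depend on the additive character. Moreover
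\begin{equation}\label{equation principal series}
W(\mu\oplus\mu^{-1})=\mu(-1)
\end{equation}
for any character $\mu$.

\begin{proposition}\label{proposition sign}
Let $\chi$ be a character modulo $\fq_n$ which restricts to $\omega$ on $F$ and is ramified at $\fb$. Then $L(s,\chi)$ vanishes to odd order at $s=\frac12$.
\end{proposition}

\begin{proof}
The representation $\rho:=\operatorname{Ind}_{K/F}\chi$ has determinant $\omega\cdot\chi|_F=1$. It is therefore self-dual, and since $L(s,\chi)=L(s,\rho)$ it suffices to show that $\prod_vW(\rho_v)=-1$. The complex places and the primes where $\rho$ is unramified contribute $1$, by \eqref{equation principal series}. For the six remaining primes we note that $\chi^2\in X_n$. By Lemma \ref{lemma ring class}, the character $\chi^4$ has odd order, and $\chi^2$ has odd order on the local units at $\fb$.

\emph{The primes $\fp$ and $\fa$.} These split in $K$, so $\rho_v=\mu\oplus\mu^{-1}$, where $\mu^4$ has odd order. Since $29^2\equiv13^2\equiv1\bmod8$, the element $-1$ is a fourth power in $F_v$. Hence $\mu(-1)$ has odd order, and $W(\rho_v)=1$.

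\emph{The primes above $7$.} Here $K_v$ and $F_v$ have the same residue field, and $\chi_v$ is tamely ramified with restriction $\omega_v$. So on units $\chi_v$ is the quadratic residue symbol. We also have
$$\chi_v(\pi)^2=\omega_v(-N_{K/F}\pi)=\omega_v(-1).$$
At $\fr_\pm$ this gives $\chi_v(\pi)\in\{i,-i\}$. The two possible characters are exchanged by $\tau$, so they induce the same representation. Both completions $F_{\fr_\pm}$ equal $M_{\fr_1}$, and it follows that $W(\rho_{\fr_+})W(\rho_{\fr_-})=1$.

At $\fr_2$ we have $\omega_v(-1)=1$, so $\chi_v$ is quadratic and hence invariant under $\tau$. We may write $\chi_v=\mu\circ N_{K/F}$ with $\mu^2=\omega_v$, and then $\rho_v=\mu\oplus\mu^{-1}$. As $\mu^4=1$ and $7^2\equiv1\bmod8$, we obtain $W(\rho_{\fr_2})=1$.

\emph{The prime $\fb$.} Put $p=251$. Then $K_\fb$ is the unramified quadratic extension of $F_\fb=\Q_p$, and $\chi_\fb$ has conductor $p$. Taking an unramified additive character, we have
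$$W(\rho_\fb)=\frac{\chi_\fb(p)}{p}\sum_{a\in\F_{p^2}^\times}\overline{\chi}_\fb(a)e^{2\pi i\operatorname{Tr}(a)/p},$$
where $\chi_\fb(p)=\omega(\fb)=-1$. The character $\chi_\fb$ is trivial on $\F_p^\times$, and we sum over the cosets of this subgroup. The exponential sums to $p-1$ on the coset of $\sqrt{-7}$, which has trace zero, and to $-1$ on every other coset. Therefore
$$W(\rho_\fb)=-\overline{\chi}_\fb(\sqrt{-7}).$$
The element $\sqrt{-7}$ is a square in $\F_{p^2}$, because its norm is $7\equiv42^2\bmod251$. Hence the sign $\chi_\fb(\sqrt{-7})$ has odd order, and $W(\rho_\fb)=-1$.
\end{proof}

\section{The construction of primitive characters}\label{section existence}

It remains to show that primitive characters exist. We start with a local-global principle, which is an idelic form of the classical criteria for embedding problems of quaternion type.

\begin{lemma}\label{lemma embedding}
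Let $L'=L(\sqrt d)$ be a quadratic extension of number fields. Let $\alpha$ and $\kappa$ be quadratic characters of $C_L$ such that $\alpha_v(d)=\kappa_v(-d)$ at every place $v$. Then there is a character $\theta$ of $C_{L'}$ with
$$\theta|_{C_L}=\alpha,\qquad\theta^2=\kappa\circ N_{L'/L}.$$
\end{lemma}

\begin{proof}
The map $(a,c)\mapsto ac^2$ from $C_L\times C_{L'}$ to $C_{L'}$ has closed image, by the compactness of the groups of idele classes of norm one, and it is open onto this image. By Pontryagin duality it is enough to show that $\alpha(a)\kappa(Nc)=1$ whenever $ac^2=1$.

Let $\tau$ generate $\operatorname{Gal}(L'/L)$. If $ac^2=1$, then $(c^{1-\tau})^2=1$. An element of $L'$ which is a square at every place is a square, so $c^{1-\tau}$ is represented by an idele $\varepsilon$ with entries $\pm1$. The idele $\varepsilon^{1+\tau}$ is principal, and it equals $1$ at any non-split place. Hence $\varepsilon$ is an idele of $L$. Let $c_1$ have component $\sqrt d$ above the places where $\varepsilon_v=-1$, and $1$ elsewhere. Then $c_1^{1-\tau}=\varepsilon$, so $c=c_0c_1$ with $c_0\in C_L$. We conclude that
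$$\alpha(a)\kappa(Nc)=\alpha(c_1^2)\kappa(Nc_1)=\prod_{\varepsilon_v=-1}\alpha_v(d)\kappa_v(-d)=1.\qedhere$$
\end{proof}

\begin{proposition}\label{proposition existence}
There is a character $\chi_*$ of $C_K$ with conductor $\fq_0$ which restricts to $\omega$ on $F$ and satisfies $\chi_*^2=\vartheta_K$.
\end{proposition}

\begin{proof}
We first ignore the conductor. Let $\beta$ be the character of $C_M$ attached to $F=M(\sqrt\Delta)$, and let $\alpha$ be the one attached to $M(\sqrt{-7\Delta})$. We apply Lemma \ref{lemma embedding} to $M':=M(\sqrt{-7})=M(\zeta)$, with $\kappa=\vartheta\beta$. In terms of Hilbert symbols its hypothesis is $(-7\Delta,-7)_v=\vartheta_v(7)(\Delta,7)_v$, that is
$$(-7\Delta,-1)_v=\vartheta_v(7).$$
The left side equals $-1$ exactly at $\fr_1$ and $\fr_2$. Indeed, $-7\Delta$ is positive at the real places, and the only other prime ramified in $M(\sqrt{-7\Delta})$ has norm $181\equiv1\bmod4$. The right side equals $1$ away from $\fr_1$ and $\fr_2$, since $7$ is positive and is a square modulo $29$. It equals $-1$ at $\fr_1$ by \eqref{equation theta}, and then at $\fr_2$ by the product formula.

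We obtain a character $\theta$ of $C_{M'}$ with $\theta^4=1$. The character $\chi_1:=\theta\circ N_{K/M'}$ restricts to $\omega$ on $F$ and has square $\vartheta_K$. These two properties are preserved if we multiply $\chi_1$ by $\xi\circ N_{K/F}$ with $\xi$ quadratic, and we will choose $\xi$ so as to obtain the required conductor.

Call a finite place \emph{ordinary} if it does not divide $7\fp$. We have $\theta^{1+\tau}=\beta\circ N_{M'/M}$, and so $\theta^{1-\tau}=\vartheta\circ N_{M'/M}$. At an ordinary place $v$ of $M$, both $\vartheta$ and $M'/M$ are unramified. Hence on the local units we have $\theta_v=\nu_v\circ N_{M'/M}$, for a character $\nu_v$ of $\OO_{M,v}^\times$ with $\nu_v^2=\beta_v$. At a place $v'$ of $F$ above $v$, put $\nu'_{v'}:=\nu_v\circ N_{F_{v'}/M_v}$. This character has order at most $2$, and $\chi_1=\nu'_{v'}\circ N_{K/F}$ on the local units above $v'$. For $u\in\OO_F^\times$ define
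$$\Phi(u):=\prod_{v'\text{ ordinary}}\nu'_{v'}(u)=\prod_{v\text{ ordinary}}\nu_v(N_{F/M}u).$$

If $u\in\OO_M^\times$, then $\Phi(u)=\prod_{v\nmid\infty}\beta_v(u)$, which is the product of the signs of $u$ at the two real places. In particular
\begin{equation}\label{equation Phi}
\Phi(u)=1\quad(u\in\OO_k^\times),\qquad\Phi(y)=-1.
\end{equation}
We need one more value. The identity $w^2+(2-t)(1+4t)=4t^3$ shows that
$$e:=\frac{w+\pi(2y-1)}{2t}\in M'$$
has norm $t$ and trace $w/t$ over $M$, so it is a unit. It is congruent to $w/2t$ modulo every prime above $7\fp$, and $\theta$ is tamely ramified at these primes. Their total contribution to $\theta(e)=1$ is therefore
$$\alpha_{\fr_1}(w/2t)\,\alpha_{\fr_2}(w/2t)\,\alpha_\fp(w/2t).$$
This equals $1$, since $\alpha$ is unramified at $\fp$ and $w/2t$ has the same residue modulo $\fr_1$ and $\fr_2$. Thus the product of $\nu_v(t)$ over the ordinary places is $1$. By \eqref{equation norms} the unit $-z(z-y)$ has norm $t(wy)^2$, and so
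\begin{equation}\label{equation Phi 2}
\Phi(-z(z-y))=\Phi(wy)=-1.
\end{equation}

By \eqref{equation Phi} and Lemma \ref{lemma units}, the character $\Phi$ is the product of the symbols in \eqref{table} over some subset $T$ of the six primes. The only symbol which is nontrivial on $y$ is the one at $\fb$, and the only one which is nontrivial on $-z(z-y)$ is the one at $\fa$. Hence \eqref{equation Phi} and \eqref{equation Phi 2} show that $\fa,\fb\in T$.

The product of all the $\nu'_{v'}$ and of the symbols at $T$ is trivial on $\OO_F^\times$. Since $F$ has class number one, it defines a quadratic character $\xi$ of $C_F$. Put $\chi_*:=\chi_1\cdot(\xi\circ N_{K/F})$. Among the ordinary places, $\chi_*$ is ramified exactly at the primes above $\fa$ and $\fb$. It is ramified at the primes above $7$ because $\omega$ is, and at both primes above $\fp$ because $\vartheta_K$ is. All of this ramification is tame, as $\chi_*^4=1$. So the conductor is $\fq_0$.
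\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem vanishing}]
Let $\chi$ be primitive modulo $\fq_n$. At each prime above $7$ it gives a nontrivial character of the residue field, which is also the residue field of $F$. Its restriction to $F$ is therefore ramified at $\fr_+$, $\fr_-$ and $\fr_2$, and equals $\omega$ by Proposition \ref{proposition four characters}. As $\chi$ is also ramified at $\fb$, Proposition \ref{proposition sign} gives $L(\frac12,\chi)=0$.

We now count the primitive characters. For $n=0$ we have $\chi_*$, so let $n\geq1$. The field $\Q(\zeta)$ has class number one, and its units are products of real units and fourteenth roots of unity. The prime $1+4t$ of $k$ splits in it, so that
$$\big(\Z[\zeta]/(1+4t)^{n+1}\big)^\times\cong(\Z/29^{n+1}\Z)^\times\times(\Z/29^{n+1}\Z)^\times,$$
with $\OO_k^\times$ mapping into the diagonal. For each of the $\phi(29^n)$ Dirichlet characters $\mu$ modulo $29^{n+1}$ of order $29^n$, the character $(a,b)\mapsto\mu(a/b)$ is trivial on the units. It thus defines a ray class character of $\Q(\zeta)$, and we let $\lambda_\mu$ be its composition with the norm from $K$.

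The completions of $K$ above $\fp$ are tame extensions of $\Q_{29}$ with ramification index $2$. For $j\geq1$ the norm maps their $j$-th unit group onto $1+29^{\lceil j/2\rceil}\Z_{29}$. It follows that the $\lambda_\mu$ are distinct and have conductor $\fp^{2n+1}\OO_K$. The characters $\chi_*\lambda_\mu$ are then primitive modulo $\fq_n$.

Finally, $X_n$ has index at most $4$ in the group of all characters modulo $\fq_n$. On the local units at $\fb$, the character $\chi_*$ has order $2$, while the elements of $X_n$ have odd order by Lemma \ref{lemma ring class}. So Proposition \ref{proposition sign} applies to the whole coset $\chi_*X_n$.
\end{proof}

\section{An application to Montgomery's Conjecture}\label{section primes}

In this section we write $q:=N\fq_n$, $\mathcal L:=\log q$ and $h:=h(\fq_n)$, and we denote the trivial character by $\chi_0$. Theorem \ref{theorem vanishing} gives $q^{\frac18}\ll h\ll q$. Under GRH we detect the central zeros with test functions of large support, following an observation of Sarnak recorded in \cite{Fi}.

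\begin{lemma}\label{lemma GRH}
Assume GRH for the nontrivial characters modulo all the $\fq_n$. For every $A\geq1$ there exists $B>A$ such that for all large $n$,
$$m:=\sup_{q^A\leq x\leq q^B}x^{-\frac12}|E(x)|>\tfrac13,$$
where $E(x):=E(x;\fq_n,1)$ is the error term for the principal class.
\end{lemma}

\begin{proof}
Let $g$ be real, even, continuous, piecewise smooth and compactly supported. Put $\widehat g(\gamma):=\int g(u)e^{i\gamma u}du$ and
$$D(g):=\frac1h\sum_{\chi\neq\chi_0}\sum_{\gamma_\chi}\widehat g(\gamma_\chi),$$
where $\frac12+i\gamma_\chi$ runs through the nontrivial zeros of $L(s,\chi)$. Weil's explicit formula \cite[Chapter XVII]{La} and orthogonality give
\begin{equation}\label{equation explicit}
D(g)=-2\int_1^\infty\frac{g(\log x)}{x^{\frac12}}\,dE(x)+O\big(|g(0)|\mathcal L+\|g\|_\infty+\|g'\|_\infty\big).
\end{equation}
Here we used that the set of primes dividing $\fq_n$ does not depend on $n$.

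We first take $g(u)=\mathcal L^{-1}\max(0,1-8|u|/\mathcal L)^2$. Its transform is $(r-\sin r)/2r^3$ with $r=\gamma\mathcal L/8$, which is $\asymp(1+\gamma^2\mathcal L^2)^{-1}$. The prime powers in the principal class make a nonpositive contribution to \eqref{equation explicit}, and the other term in $E(x)$ contributes $O(q^{\frac1{16}}/h)$. Hence
\begin{equation}\label{equation low zeros}
\frac1h\sum_{\chi\neq\chi_0}\sum_{\gamma_\chi}\frac1{1+\gamma_\chi^2\mathcal L^2}\ll1.
\end{equation}

Next, fix a smooth even function $U\geq0$ supported in $[-1,1]$, with $\widehat U\geq0$ and $\widehat U(0)=1$. Fix also a smooth even function $0\leq V\leq1$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $B\geq2A$ put
$$g(u):=\frac1{B\mathcal L}U\Big(\frac u{B\mathcal L}\Big),\qquad g_1(u):=g(u)V\Big(\frac u{A\mathcal L}\Big),\qquad g_2:=g-g_1.$$
By positivity and Theorem \ref{theorem vanishing} we have $D(g)\geq\frac14$. Integrating by parts twice gives $\widehat{g_1}(\gamma)\ll(A/B)(1+\gamma^2\mathcal L^2)^{-1}$, so that $D(g_1)\ll A/B$ by \eqref{equation low zeros}. Taking $B$ to be a large multiple of $A$, we obtain $D(g_2)\geq\frac15$.

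The function $g_2$ is nonnegative and supported in $A\mathcal L\leq|u|\leq B\mathcal L$. It satisfies $\int_0^\infty g_2\leq\frac12$ and $\int|g_2'|\ll\mathcal L^{-1}$. Partial summation in \eqref{equation explicit} now yields
$$\frac15\leq-\int_0^\infty\frac{E(e^u)}{e^{u/2}}\big(g_2(u)-2g_2'(u)\big)du+O(\mathcal L^{-1})\leq m\Big(\frac12+O(\mathcal L^{-1})\Big)+O(\mathcal L^{-1}).$$
Thus $m\geq\frac25-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem montgomery}]
By Lemma \ref{lemma GRH} and the functional equation, we may assume that for some nontrivial character $\chi$ modulo some $\fq_{n_0}$, the function $L(s,\chi)$ has a zero with real part greater than $\frac12+\delta$, where $\delta>0$. Then there are arbitrarily large $x$ with
$$\Big|\sum_{\substack{N\fn\leq x\\(\fn,\fq_0)=1}}\Lambda(\fn)\chi(\fn)\Big|\geq x^{\frac12+\delta},$$
since otherwise $L'/L(s,\chi)$ would be holomorphic for $\Re(s)>\frac12+\delta$. For $n\geq n_0$ this sum equals $\sum_C\chi(C)E(x;\fq_n,C)$, so some class has $|E(x;\fq_n,C)|\geq x^{\frac12+\delta}/h$.

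Put $A':=\max(A,2/\delta)$, and take the largest $n$ for which $q^{A'}\leq x$. If $x$ is large, then $n\geq n_0$, $x\leq q^{2A'}$ and $h\leq q^2\leq x^\delta$. This proves the first assertion, with $B=2A'$.

For the second assertion we take $A=1/\eta$ and note that $h\gg x^{\frac1{8B}}$. For any $c>0$, a bound of the form $O_\epsilon(x^{\frac12+\epsilon}h^{-c})$ is then violated as soon as $\epsilon<c/8B$.
\end{proof}

\appendix
\section{The characters of odd order}\label{appendix}

In this appendix we complete the proof of Proposition \ref{proposition four characters}. We record the intermediate values, so that the computation can be checked by hand.

\begin{proposition}
For every odd prime $\ell$, the group $\OO_F^\times$ maps onto $G/G^\ell$, where $G$ is defined in \eqref{equation G}.
\end{proposition}

\begin{proof}
The multiplicative groups of the residue fields in \eqref{table} have orders $6$, $6$, $48$, $840$, $168$ and $250$. So we need only consider $\ell=3,5,7$ and $29$. Let $z'$ be the conjugate of $z$ over $M$, and put
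$$u_1:=\frac z{z'},\qquad u_2:=\frac{z-y}{z'-y}.$$
For a unit $u$ of norm one over $M$, write $T(u):=u+u^{-1}$ and $S(u):=(u-u^{-1})/(z-z')$. Then
\begin{align*}
T(u_1)&=\frac{(y+w)^2}{wy^2}-2,&S(u_1)&=\frac{y+w}{wy^2},\\
T(u_2)&=\frac{(w-y)^2}{t+1}-2,&S(u_2)&=\frac{w-y}{t+1}.
\end{align*}
With $T=T(u)$ and $S=S(u)$ we also have
$$T(u^3)=T^3-3T,\qquad S(u^3)=S(T^2-1),\qquad S(u^5)=S(T^2-T-1)(T^2+T-1).$$
Modulo $\fp$ we find $T(u_1)\equiv9$ and $T(u_1^3)\equiv6$. The second value is a root of $T^2-T-1$ and the first is not. Hence $u_1^3$ has order $10$ and $u_1$ has order $30$ modulo $\fp$. Modulo $\fa$ we find $T(u_1)\equiv7\not\equiv\pm2$, so that $u_1$ has order $7$ or $14$.

\emph{The case $\ell=5$.} Only $\fp$ and $\fb$ contribute. The unit $t$ has order $7$ modulo $\fp$. It is not a fifth power modulo $\fb$, since $t^5\equiv16$ and $t^{50}\equiv113$. So $t$ and $u_1$ generate $G/G^5$.

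\emph{The case $\ell=7$.} Only $\fp$ and $\fa$ contribute. The unit $t$ has order $7$ modulo $\fp$ and order $12$ modulo $\fa$. So $t$ and $u_1$ generate $G/G^7$.

In the two remaining cases $\fb$ does not contribute. Then $\operatorname{Gal}(F/M)$ acts on $G/G^\ell$, which splits into a plus part coming from $M$ and a minus part coming from the elements of norm one.

\emph{The case $\ell=3$.} The plus part is $\F_7^\times\times\F_7^\times\times\F_{13}^\times$ modulo cubes, corresponding to $\fr_1$, $\fr_2$ and $\fa$. The units $y$, $t(t+1)$ and $t$ have residues $(2,-1,5)$, $(-1,-1,4)$ and $(2,2,7)$. These generate, because the cubes are $\pm1$ modulo $7$ and $\pm1,\pm5$ modulo $13$. The minus part has dimension two, and comes from $\fr_1$ and $\fp$. It is generated by $u_1$ and $u_2$. Indeed $u_1\equiv-1$ and $u_2\equiv5$ modulo $\fr_+$, while $u_1$ has order $30$ modulo $\fp$.

\emph{The case $\ell=29$.} We may assume that $j\geq3$. The ramification index of $\fp$ over $29$ is $2$, so $G/G^{29}=(1+\fp)/(1+\fp^3)$, which the logarithm identifies with $\fp/\fp^3$. Put $\varpi:=2y-1$. Hensel's Lemma gives the following congruences modulo $\fp^3$:
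$$t\equiv-80,\quad w\equiv432,\quad\varpi^2\equiv-319,\quad29\equiv-8\varpi^2,\quad29\varpi\equiv841\equiv0.$$
The plus part of $\fp/\fp^3$ has basis $\varpi,\varpi^2$ over $\F_{29}$. It is generated by the logarithms of $y/(1-y)\equiv1+2\varpi\bmod\fp^2$ and $t^7\equiv1+4\cdot29\bmod\fp^3$.

The minus part has basis $(z-z')\varpi$, $(z-z')\varpi^2$. We compute $T(u_1)\equiv676+20\varpi\bmod\fp^3$ and $S(u_1)\equiv13+12\varpi\bmod\fp^2$, and then the following values.
$$
\begin{array}{c|ccccc}
u&T&T^2-T-1&T^2+T-1&S&S(u^5)\\
&\bmod\,\fp^3&\bmod\,\fp^3&\bmod\,\fp^2&\bmod\,\fp^2&\bmod\,\fp^3\\ \hline
u_1^3&528+15\varpi&20\varpi+25\varpi^2&12+21\varpi&25+14\varpi&26\varpi+16\varpi^2\\
u_2&575+24\varpi&26\varpi+8\varpi^2&19+16\varpi&5+9\varpi&5\varpi+7\varpi^2
\end{array}
$$
In both rows $-u^5\equiv1\bmod\fp$, and hence
$$\log(-u^5)\equiv-\tfrac12(z-z')S(u^5)\bmod\fp^3.$$
The determinant of the entries in the last column is $26\cdot7-16\cdot5\equiv15\bmod29$. As this is nonzero, the units $-u_1^{15}$ and $-u_2^5$ generate the minus part.
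\end{proof}

\end{document}
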